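\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\Nb}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Loss networks and contour measures.\\ A proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Fern\'andez, Ferrari and Garcia (1998) showed that, above an explicit inverse
temperature $\beta_M$, the gas of Peierls contours (i) is the unique
equilibrium of a loss network, (ii) is approached exponentially fast in time
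and in volume, (iii) clusters exponentially, and (iv) obeys Gaussian and
Poisson limit theorems. Their argument goes through backwards oriented
percolation and branching processes. We give a short, self-contained proof for
all $\beta>\beta_M$, with rates at least as good as theirs. It rests on a
maximum principle for the probability that two networks driven by the same
clocks disagree. Three slips in the original statements are corrected.

\section{Introduction}

The contours of Peierls (1936) form a gas of objects of unbounded size that
interact by exclusion. Such gases are usually treated by cluster expansions
[Koteck\'y and Preiss (1986)]. Fern\'andez, Ferrari and Garcia (1998),
henceforth FFG, studied the contour gas instead as the equilibrium of a
birth-and-death process. They stated six results, {\bf R1}--{\bf R6}, under a
first-moment condition on the weights. The full argument appeared in
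Fern\'andez, Ferrari and Garcia (2001), which is the only complete proof of the
whole list known to us. It attaches to each birth a space-time cluster of
ancestors and dominates this cluster by branching processes, in discrete and in
continuous time. A coupling of two clusters then gives mixing, and a theorem of
Bolthausen (1982) gives the central limit theorem.

For uniqueness and convergence in time a more direct method is known: run two
copies of the process with the same randomness, and derive a linear inequality
for the probability that they disagree. The idea goes back to the comparison
method of Dobrushin (1970) and the $M<\varepsilon$ criterion for particle
systems [Liggett (1985), Chapter I]. Garcia and Kurtz (2006) developed it for
spatial birth-and-death processes in infinite volume. In the form of path
coupling it gives rapid mixing of finite polymer systems [Chen et al.\ (2019),
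Friedrich et al.\ (2020)]. These are the works closest to ours, and our
inequality \eqref{basic} is of their type. We show that this inequality, treated
by a maximum principle, suffices for the whole list of FFG. The proof has the
following features.

\begin{enumerate}
\item Time only runs forward. There are no ancestors, no percolation, no
  branching processes and no generating functions.
\item Each estimate on the dynamics is proved by checking an explicit
  supersolution, or \emph{barrier}. The barrier in space is independent of
  time, so it constructs the process and the measure together. No separate
  existence theory is needed. The barrier in time gives the rate $1-\alpha$
  where FFG have $(1-\alpha)/(2-\alpha)$, with $\alpha$ as in \eqref{alpha}.
\item Clustering and the Poisson approximation each follow from one
  conditioning. The central limit theorem follows from clustering by the block
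  method of Bernstein (1927), with no appeal to theorems on mixing fields.
\item The geometry enters through a double count, which gives exactly the
  threshold of FFG.
\end{enumerate}

Only textbook probability is assumed.

\section{Contour measures and their dynamics. Results}

\subsection{Contours}

Tile $\R^d$, $d\ge2$, by unit cubes. The $(d-1)$-dimensional cells are called
\emph{plaquettes} and the $(d-2)$-dimensional cells \emph{faces}. A plaquette
has $2(d-1)$ faces, and a face lies in four plaquettes. Plaquettes sharing a
face are adjacent. We write $|x-y|$ for the resulting graph distance and $\dist$
for the distance between sets, with $\dist(\cdot,\emptyset)=\infty$. The group
$\Z^d$ acts by translations $\tau_z$.

A \emph{contour} $\ga$ is a finite, nonempty, connected set of plaquettes that
contains $0$, $2$ or $4$ of the plaquettes around each face. Its cardinality
$|\ga|$ is at least $2d$, the value for the boundary of a cube. We put
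\[
  w(\ga)=e^{-\beta|\ga|},\qquad \|\ga\|=(d-1)|\ga|\ \ge\ 4 .
\]
Two contours are \emph{incompatible} if they have a face in common. The
\emph{neighbors} of $\ga$ are the contours $\theta\ne\ga$ incompatible with
$\ga$; they form the set $\Nb(\ga)$. The contours containing the plaquette $x$
form the set $\G_x$.

A configuration is a set of pairwise compatible contours. Let $\X$ be the space
of configurations, which is compact in the product topology. For a set $\Lambda$
of plaquettes, $\X(\Lambda)$ consists of the configurations whose contours lie
in $\Lambda$. If $\Lambda$ is finite, $\mu^\Lambda$ is the probability on
$\X(\Lambda)$ proportional to $\prod_{\ga\in\eta}w(\ga)$. Removing $\ga$ from
the configurations that contain it gives the Peierls bound
\begin{equation}\label{peierls}
  \mu^\Lambda(\ga\in\eta)\le w(\ga).
\end{equation}

A measurable function $f$ on $\X$ has \emph{support} in a set $\Upsilon$ of
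plaquettes if it depends only on the contours that meet $\Upsilon$. We write
$\supp f$ for any such set, and $\osc f=\sup f-\inf f$. A bounded $f$ with finite
support is called \emph{local}. It may depend on infinitely many contours. If it
depends on finitely many, it is a \emph{cylinder} function.

\subsection{The loss network}

In the loss network in $\Lambda$, each contour $\ga\subset\Lambda$ is proposed
at rate $w(\ga)$ and is accepted if none of its neighbors is present. Contours
die at rate one. On cylinder functions the generator is
\begin{equation}\label{gen}
  A^\Lambda f(\eta)=\sum_{\ga\subset\Lambda}w(\ga)\,
  \one\{\eta\cap\Nb(\ga)=\emptyset\}\,[f(\eta\cup\{\ga\})-f(\eta)]
  +\sum_{\ga\in\eta}[f(\eta\setminus\{\ga\})-f(\eta)].
\end{equation}
Any initial configuration $\xi\in\X$ is allowed, and $S^\Lambda_tf(\xi)$ denotes
the expectation of $f$ at time $t$. The superscript $\Lambda$ is dropped when
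$\Lambda$ is the set of all plaquettes. For finite $\Lambda$, the network on
$\X(\Lambda)$ is a finite irreducible chain in detailed balance with
$\mu^\Lambda$.

\subsection{Range of temperatures}

Define
\begin{equation}\label{alpha}
  \alpha(\beta)=\sum_{\ga\in\G_x}\|\ga\|\,e^{-\beta|\ga|},\qquad
  \beta_M=\inf\{\beta:\alpha(\beta)<1\}.
\end{equation}
By lattice symmetry the sum does not depend on $x$. In the notation of FFG it is
$(d-1)\lambda_\beta$, so $\beta_M$ is their threshold. Throughout the paper
\[
  \beta>\beta_M,\qquad m=\beta-\beta_M,\qquad \alpha=\alpha(\beta).
\]
Monotone convergence gives $\alpha(\beta_M)\le1$, and hence
$\alpha\le e^{-2dm}<1$. The hypothesis on $\beta$ is used through the following
lemma, proved in Section \ref{count}.

\begin{lemma}\label{L1}
Let $(K,\kappa)$ be either $(\G_x,1)$ or $(\Nb(\ga),\|\ga\|)$. A configuration
contains at most $\kappa$ contours of $K$, and
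\begin{equation}\label{sums}
  \sum_{\theta\in K}\|\theta\|\,w(\theta)\le\alpha\kappa,\qquad
  \sum_{\theta\in K}\|\theta\|\,w(\theta)\,e^{m|\theta|}\le\kappa .
\end{equation}
In particular $\sum_{\theta\in K}w(\theta)\le\alpha\kappa/4$.
\end{lemma}

\subsection{Results}

Let $\Lambda_L$ be the part of $\Lambda$ within distance $L$ of a fixed
plaquette.

\medskip\noindent{\bf Theorem.}
Let $\beta>\beta_M$. For every finite or infinite $\Lambda$, the loss network in
$\Lambda$ and the weak limit $\mu^\Lambda=\lim_L\mu^{\Lambda_L}$ exist. They have
the following properties, where in {\bf R2}--{\bf R4} the functions $f,g$ are
bounded and measurable.

\begin{itemize}
\item[{\bf R1.}] Uniqueness and reversibility. The measure $\mu^\Lambda$ is
  reversible for the network on $\X(\Lambda)$, and is its only invariant
  probability.

\item[{\bf R2.}] Convergence in time. For all $t\ge0$,
  \[
    \sup_{\xi\in\X}|S^\Lambda_tf(\xi)-\mu^\Lambda f|
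    \le \osc f\;|\supp f|\;e^{-(1-\alpha)t}.
  \]

\item[{\bf R3.}] Convergence in volume. For all $\Lambda,\Lambda'$,
  \[
    |\mu^\Lambda f-\mu^{\Lambda'}f|\le\frac{\osc f}{4}
    \sum_{x\in\supp f}e^{-m\dist(x,\Lambda\triangle\Lambda')}.
  \]

\item[{\bf R4.}] Clustering.
  \[
    |\mu^\Lambda(fg)-\mu^\Lambda f\,\mu^\Lambda g|\le\|f\|_\infty\|g\|_\infty
    \sum_{x\in\supp f}\ \sum_{y\in\supp g}e^{-m|x-y|}.
  \]

\item[{\bf R5.}] Central limit theorem. Let $f$ have finite support, with
  $\mu f=0$ and $\mu|f|^{2+\delta}<\infty$ for some $\delta>0$. Then
  $D=\sum_z\mu(f\,\tau_zf)$ converges absolutely, and under $\mu$
  \[
    |V|^{-1/2}\sum_{z\in V}\tau_zf\ \Longrightarrow\ \text{Normal}(0,D)
  \]
  along any van Hove sequence, that is, any sequence of finite sets
  $V\subset\Z^d$ with $|V\cap(V+z)|/|V|\to1$ for all $z$.

\item[{\bf R6.}] Poisson approximation. Suppose that the contours with $j$
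  plaquettes form $k\ge1$ translation classes. Put $a=e^{\beta j/d}$ and, for
  $\eta$ with law $\mu$,
  \[
    N^{j,\beta}(V)=\#\{\ga\in\eta:\ |\ga|=j,\ \ga\subset aV\},
    \qquad V\subset\R^d .
  \]
  For finitely many bounded Borel sets with Lebesgue-null boundaries, these
  counts converge jointly in law, as $\beta\to\infty$, to those of a Poisson
  process of intensity $k$. For boxes the error in total variation is
  $O(e^{-2d\beta}+e^{-\beta j/d})$.
\end{itemize}

\subsection{Comparison with the original statements}

FFG state {\bf R2} for any rate below $(1-\alpha)/(2-\alpha)$. They state
{\bf R3} and {\bf R4} with a rate $M_3\ge m/(d-1)$ and with the prefactors
$M_2\|f\|_\infty$ and $2M_2^2\|f\|_\infty\|g\|_\infty|x-y|$, where
$M_2=e^{m/(d-1)}>1$. Our bounds give these with $M_3=m$. In {\bf R5}, the van
Hove condition is that of Bolthausen's theorem, on which FFG rely. In three
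places their statements cannot hold as printed.

\begin{enumerate}
\item Their {\bf R2} has $\|f\|_\infty$ in place of $\osc f$. For $f\ge0$ this
  follows from our bound. For general $f$ we get $2\|f\|_\infty$, and the factor
  $2$ cannot be lowered. Indeed, for $f=2\cdot\one\{\ga\in\eta\}-1$,
  $\xi=\{\ga\}$ and $t=0$, the left side is at least $2(1-w(\ga))$, while
  $\|f\|_\infty=|\supp f|=1$.
\item In their {\bf R4} the factor $|x-y|$ must be read as $1$ when $x=y$.
  Otherwise $\one\{\ga\in\eta\}$ would have variance zero.
\item Their {\bf R6} dilates lengths by $e^{\beta j}$, which makes the counts
  diverge. The factor $e^{\beta j/d}$ is the one in their 2001 paper. To get
  unit intensity, replace $a$ by $ak^{-1/d}$.
\end{enumerate}

FFG also observe, apart from their main results, that the network exists
whenever $\alpha<\infty$. We consider only $\beta>\beta_M$.

\section{Graphical construction. The maximum principle}

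\subsection{Marks}

Give each contour $\ga$ two Poisson processes on $(0,\infty)$: \emph{birth
marks} of rate $w(\ga)$ and \emph{death marks} of rate $1$. These processes are
independent of each other and of a $\sigma$-field $\mathcal F_0$ that carries
the initial configurations. Almost surely no two marks coincide. Let
$\mathcal F_t$ be generated by $\mathcal F_0$, the null sets and the marks up to
time $t$.

A \emph{$\Lambda$-network} is an adapted process $\eta_t\in\X$ in which each
coordinate $\one\{\ga\in\eta_t\}$ is right-continuous and changes only at the
marks of $\ga$, by the following rule. At a death mark, $\ga$ is removed. At a
birth mark at time $s$, $\ga$ is added if $\ga\subset\Lambda$ and
$\eta_{s-}\cap\Nb(\ga)=\emptyset$; otherwise nothing happens.

For finite $\Lambda$, a $\Lambda$-network is obtained by treating the birth marks
of the contours $\ga\subset\Lambda$ in chronological order. Infinite $\Lambda$ is
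dealt with in Section \ref{space}.

We shall use the compensation formula: if $B$ is one of our Poisson processes,
of rate $c$, and $H$ is bounded and predictable, then
$\E\sum_{s\in B,\,s\le t}H_s=c\int_0^t\E H_s\,ds$.

\subsection{Barriers}

Let $\eta$ be a $\Lambda$-network and $\eta'$ a $\Lambda'$-network with the same
marks, and let $\Delta=\Lambda\triangle\Lambda'$. For a set $K$ of contours put
\begin{align*}
  p_t(K)&=\P(\eta_t\cap K\ne\eta'_t\cap K),\\
  b_t(K)&=\P\bigl(\text{some contour of }K\cap(\eta_0\triangle\eta_0')
  \text{ has no death mark in }(0,t]\bigr).
\end{align*}
We want to estimate $p_t$, because
\begin{equation}\label{couple}
  |\E f(\eta_t)-\E f(\eta'_t)|\le\osc f\sum_{x\in\supp f}p_t(\G_x).
\end{equation}
For a measurable function $h_t(\ga)\ge0$ define
\[
  T_th(K)=b_t(K)+\sum_{\theta\in K}w(\theta)\int_0^te^{-(t-s)}h_s(\theta)\,ds .
\]
We call $h$ a \emph{barrier} if, for each $t\ge0$ and each $\ga$,
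\[
  \text{either}\quad h_t(\ga)\ge1,\qquad\text{or}\quad
  \ga\cap\Delta=\emptyset\ \text{ and }\ h_t(\ga)\ge T_th(\Nb(\ga)).
\]

\begin{lemma}[Maximum principle]\label{L2}
If $h$ is a barrier, then $p_t(K)\le T_th(K)$ for all $t$ and $K$.
\end{lemma}

\begin{proof}
Let $q_t(\ga)=p_t(\Nb(\ga))$ if $\ga\cap\Delta=\emptyset$, and $q_t(\ga)=1$
otherwise. We first show that
\begin{equation}\label{basic}
  p_t(K)\le T_tq(K).
\end{equation}
Suppose that the networks disagree at $\theta\in K$ at time $t$, and let $s$ be
the time at which this disagreement began. A death mark restores agreement, so
$\theta$ has none in $(s,t]$. The case $s=0$ is covered by $b_t(K)$. If $s>0$,
then $s$ is a birth mark of $\theta$ accepted by exactly one network. This
requires that $\theta$ meet $\Delta$, or that $\eta_{s-}$ and $\eta'_{s-}$ differ
on $\Nb(\theta)$. That requirement is predictable, and for fixed $s$ it has
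probability $q_s(\theta)$. Given the past up to a birth mark $s$, the absence of
death marks in $(s,t]$ has probability $e^{-(t-s)}$. By the compensation formula,
the expected number of such birth marks is at most
$w(\theta)\int_0^te^{-(t-s)}q_s(\theta)\,ds$. Summing over $\theta$ gives
\eqref{basic}.

It remains to show that $q\le h$. Let
$\rho=\sup_{t,\ga}\,(q_t(\ga)-h_t(\ga))^+/\|\ga\|$, which is finite because
$q\le1$. Where $q_t(\ga)>h_t(\ga)$ we have $h_t(\ga)<1$, so the second
alternative in the definition of a barrier holds. There, by \eqref{basic} and
\eqref{sums},
\[
  q_t(\ga)-h_t(\ga)\le T_tq(\Nb(\ga))-T_th(\Nb(\ga))
  \le\rho\sum_{\theta\in\Nb(\ga)}\|\theta\|\,w(\theta)\le\alpha\rho\,\|\ga\| .
\]
Thus $\rho\le\alpha\rho$, and $\rho=0$.
\end{proof}

\section{Existence of $\mu$ and convergence in space and time}

\subsection{The barrier in space. Infinite volume}\label{space}

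Assume $\eta_0=\eta_0'$, so that $b_t=0$, and take
\[
  h_t(\ga)=\tfrac14\|\ga\|\,e^{-m\dist(\ga,\Delta)}.
\]
If $\ga$ meets $\Delta$, then $h_t(\ga)\ge1$. Since contours are connected,
$\dist(\ga,\Delta)\le|\theta|+\dist(\theta,\Delta)$ for $\theta\in\Nb(\ga)$. So
by \eqref{sums}
\[
  T_th(\Nb(\ga))\le\tfrac14\,e^{-m\dist(\ga,\Delta)}
  \sum_{\theta\in\Nb(\ga)}\|\theta\|\,w(\theta)\,e^{m|\theta|}\le h_t(\ga),
\]
and $h$ is a barrier. The same computation for $K=\G_x$, together with Lemma
\ref{L2}, gives
\begin{equation}\label{sp}
  p_t(\G_x)\le\tfrac14\,e^{-m\dist(x,\Delta)}\qquad\text{for all }t\ge0 .
\end{equation}

With $\Delta=\emptyset$, this says that a $\Lambda$-network is almost surely
determined by its initial configuration and the marks. To construct one for
infinite $\Lambda$, let $\eta^L$ be the $\Lambda_L$-network started from
$\eta_0$. By \eqref{sp} and the Borel--Cantelli lemma, almost surely
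$\one\{\ga\in\eta^L_t\}$ is eventually constant in $L$ for all $\ga$ and all
rational $t$. A coordinate changes only at its own marks, so its whole path on
any bounded interval is eventually constant in $L$. The limit $\eta$ is adapted
and takes values in $\X$.

The limit also obeys the rule. At a birth mark $s$ of $\ga$, the only neighbors
that can belong to some $\eta^L_{s-}$ are those in $\eta_0$ and those with an
earlier birth mark. By Lemma \ref{L1} there are almost surely finitely many of
them. Hence $\eta^L_{s-}\cap\Nb(\ga)=\eta_{s-}\cap\Nb(\ga)$ for large $L$, and
$\eta$ is a $\Lambda$-network.

By uniqueness, $(\eta_{t+s})_{s\ge0}$ is the network built from $\eta_t$ and the
marks after $t$, so $\eta$ is Markov. By the compensation formula,
$f(\eta_t)-\int_0^tA^\Lambda f(\eta_s)\,ds$ is a martingale for cylinder $f$, so
the generator is \eqref{gen}. The process of FFG is by construction also the
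limit of the finite-volume networks, and therefore has the same law. From
\eqref{couple} and \eqref{sp} we obtain, for all $\Lambda,\Lambda'$,
\begin{equation}\label{semi}
  \|S^\Lambda_tf-S^{\Lambda'}_tf\|_\infty\le\frac{\osc f}4
  \sum_{x\in\supp f}e^{-m\dist(x,\Lambda\triangle\Lambda')}.
\end{equation}

\subsection{Proof of R3}\label{r3}

For finite $\Lambda$ and $\Lambda'$, evaluate \eqref{semi} at the empty
configuration and let $t\to\infty$. This gives {\bf R3} for finite volumes.

Consequently, for any $\Lambda$ and any cylinder $f$, the sequence
$\mu^{\Lambda_L}f$ is Cauchy. By compactness the weak limit $\mu^\Lambda$ exists,
and it is carried by $\X(\Lambda)$. Both \eqref{peierls} and {\bf R3} for
cylinder functions pass to the limit. Finally, by martingale convergence, a
bounded measurable $f$ is a limit in $L^1(\mu^\Lambda+\mu^{\Lambda'})$ of
cylinder functions with support in $\supp f$ and values in $[\inf f,\sup f]$.
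This proves {\bf R3} in general.

Two consequences will be used. First, $\mu^{\Lambda_L}f\to\mu^\Lambda f$ for
every local $f$, and hence for every uniform limit of local functions. Second,
$\mu$ is translation invariant, as one sees by comparing a large ball with its
translate.

\subsection{The barrier in time. Proof of R1 and R2}

Let $f$ and $g$ be local. The function $S_t^{\Lambda_L}f$ is local, since it
depends only on the contours that meet $\supp f$ or have a face in common with
$\Lambda_L$. By \eqref{semi} it converges uniformly to $S_t^\Lambda f$. Therefore
\[
  \mu^\Lambda(g\,S^\Lambda_tf)=\lim_L\mu^{\Lambda_L}(g\,S_t^{\Lambda_L}f).
\]
The right side is symmetric in $f$ and $g$ by detailed balance. So $\mu^\Lambda$
is reversible, and in particular invariant.

Now take $\Lambda'=\Lambda$ and $\eta_0'=\xi$, and let $\eta_0$ have law
$\mu^\Lambda$. For $(K,\kappa)$ as in Lemma \ref{L1}, that lemma and
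\eqref{peierls} give $b_t(K)\le\kappa e^{-t}(1+\alpha/4)$. Take
\[
  h_t(\ga)=\begin{cases}\|\ga\|/4,& t\le1,\\
  \|\ga\|\,e^{-(1-\alpha)t},& t>1.\end{cases}
\]
For $t\le1$ we have $h_t\ge1$. For $t>1$, by \eqref{sums},
\[
  T_th(K)\le\kappa e^{-t}\Bigl[1+\frac\alpha4+\frac\alpha4(e-1)
  +e^{\alpha t}-e^{\alpha}\Bigr]\le\kappa\,e^{-(1-\alpha)t},
\]
because $1+\alpha e/4\le e^\alpha$. With $K=\Nb(\ga)$ this shows that $h$ is a
barrier. With $K=\G_x$, Lemma \ref{L2} then gives, for $t>1$,
\begin{equation}\label{time}
  p_t(\G_x)\le e^{-(1-\alpha)t}.
\end{equation}

For $t\le1$ we bound $b_t(\G_x)$ more carefully. At most one contour of $\xi$
contains $x$. Distinguishing whether or not it has a death mark in $(0,t]$, we
find $b_t(\G_x)\le e^{-t}+(1-e^{-t})e^{-t}\alpha/4$. Hence
\[
  T_th(\G_x)\le e^{-t}\Bigl[1+\frac\alpha2\sinh t\Bigr]\le e^{-t}(1+\alpha t),
\]
and \eqref{time} holds for all $t$. With \eqref{couple} this is {\bf R2}.

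If $\nu$ is invariant and $f$ is local, then
$\nu f=\nu S^\Lambda_tf\to\mu^\Lambda f$ by {\bf R2}. Thus $\nu=\mu^\Lambda$,
which completes {\bf R1}.

\section{Mixing and the limit theorems}

\subsection{Proof of R4}

By the approximations of Section \ref{r3} we may assume that $\Lambda$ is
finite. Let $\eta$ have law $\mu^\Lambda$, and let $\sigma$ be the set of its
contours that meet $\supp f$. Let $\Delta$ consist of $\supp f$ and of all
plaquettes that have a face in common with a contour of $\sigma$. A contour
avoids $\supp f$ and is compatible with $\sigma$ exactly when it avoids
$\Delta$. So, given $\sigma$, the law of $\eta\setminus\sigma$ is
$\mu^{\Lambda\setminus\Delta}$.

Let $\ell_x$ be the cardinality of the contour of $\eta$ that contains $x$, or
$0$ if there is none. Put $Y_x=e^{m\ell_x}$ if $\ell_x>0$, and $Y_x=1/4$
otherwise. We claim that
\begin{equation}\label{cond}
  |\mu^\Lambda(g\mid\sigma)-\mu^\Lambda g|\le\osc g
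  \sum_{x\in\supp f}\ \sum_{y\in\supp g}Y_x\,e^{-m|x-y|}.
\end{equation}
If a contour of $\sigma$ meets $\supp g$, one term of the sum is at least $1$,
and the claim is trivial. Otherwise $g(\eta)=g(\eta\setminus\sigma)$, and
{\bf R3} bounds the left side by $\frac14\osc g\sum_ye^{-m\dist(y,\Delta)}$.
Every plaquette of $\Delta$ is within distance $\ell_x$ of some $x\in\supp f$.
Hence $e^{-m\dist(y,\Delta)}\le\sum_xe^{m\ell_x}e^{-m|x-y|}$, and \eqref{cond}
follows.

By \eqref{peierls} and \eqref{sums},
\[
  \mu^\Lambda Y_x\le\frac14+\sum_{\ga\in\G_x}w(\ga)e^{m|\ga|}\le\frac12 .
\]
Since $f$ is a function of $\sigma$, the covariance of $f$ and $g$ is the
expectation of $f\cdot(\mu^\Lambda(g\mid\sigma)-\mu^\Lambda g)$. Now \eqref{cond}
and $\osc g\le2\|g\|_\infty$ give {\bf R4}.

\subsection{Proof of the central limit theorem}

Here $C$ denotes constants depending only on $d,\beta,\delta$ and $f$, and $|z|$
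is the $\ell^1$ norm. Centers of adjacent plaquettes are at $\ell^1$ distance
one, so the supports of $f$ and $\tau_zf$ are at distance at least $|z|-C$.

The truncation $f_M=f\one\{|f|\le M\}$ satisfies
$\|f-f_M\|_{L^2(\mu)}\le CM^{-\delta/2}$. By {\bf R4} for $f_M$ and the
Cauchy--Schwarz inequality,
\[
  |\mu(f\,\tau_zf)|\le CM^2e^{-m|z|}+CM^{-\delta/2}.
\]
The choice $M=e^{m|z|/4}$ shows that the series for $D$ converges absolutely.
Write $W_U=\sum_{z\in U}\tau_zf$ and $n=|V|$. Then $\Var W_U\le C|U|$ for all
finite $U$. By the van Hove condition, $n\to\infty$ and $\Var W_V/n\to D$. This
settles the case $D=0$, so assume $D>0$.

Let $r=\lceil(\log n)^2\rceil$. Consider in $\Z^d$ a periodic array of cubes of
side $r^2-r$, separated by corridors of width $r$. The corridors have density at
most $d/r$. By averaging over translates, the array can be placed so that they
contain at most $dn/r$ points of $V$. These points contribute to $W_V/\sqrt n$ a
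term of variance $O(1/r)$, which we discard. The cubes divide the rest of $V$
into blocks $V_l$ of at most $r^{2d}$ points, at mutual distance more than $r$.
Put $X_l=W_{V_l}/\sqrt n$.

Split off one block at a time, applying {\bf R4} to real and imaginary parts. For
each real $u$ this gives
\[
  \Bigl|\mu\Bigl(\prod_le^{iuX_l}\Bigr)-\prod_l\mu\bigl(e^{iuX_l}\bigr)\Bigr|
  \le Cn^2e^{-mr}\longrightarrow0 .
\]
We may therefore replace the $X_l$ by independent variables with the same laws.
The sum of their variances differs from $\Var\sum_lX_l$ by at most
$\sum_{|z|>r}|\mu(f\,\tau_zf)|$, so it tends to $D$. By Minkowski's inequality,
\[
  \sum_l\mu|X_l|^{2+\delta}\le Cn^{-1-\delta/2}\sum_l|V_l|^{2+\delta}
  \le Cr^{2d(1+\delta)}n^{-\delta/2}\longrightarrow0 .
\]
These are the two hypotheses of Lyapunov's central limit theorem for rows of
independent centered variables, and {\bf R5} follows.

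\subsection{Proof of the Poisson approximation}

Let $K$ be a finite set of contours, and let $\zeta=(\zeta_\ga)_{\ga\in K}$ be
independent Poisson variables with means $w(\ga)$. We regard $\zeta$ as a
multiset of contours. Take a finite $\Lambda$ containing every contour of $K$.
Let $\eta'$ be independent of $\zeta$, with law
$\mu^\Lambda(\,\cdot\mid\eta\cap K=\emptyset)$. This law satisfies
\eqref{peierls}, by the same proof.

Let $E$ be the event that $\zeta$ has no repeated contour and
$\zeta\cup\eta'\in\X$. Given $E$, the probability of each value of
$\zeta\cup\eta'$ is proportional to the product of its weights, so
$\zeta\cup\eta'$ has law $\mu^\Lambda$. Thus, under $\mu^\Lambda$, the set
$\eta\cap K$ is distributed as $\zeta$ conditioned on $E$. The total variation
distance between the laws of $\eta\cap K$ and $\zeta$ is then at most
\begin{equation}\label{tv}
  \P(E^c)\le\sum_{\ga\in K}w(\ga)\Bigl[w(\ga)
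  +\sum_{\theta\in\Nb(\ga)}w(\theta)\Bigr]
  \le\alpha\sum_{\ga\in K}\|\ga\|\,w(\ga),
\end{equation}
by Lemma \ref{L1}. The last bound does not depend on $\Lambda$, so it holds under
$\mu$ as well.

Let $\ga_1,\dots,\ga_k$ represent the translation classes of contours with $j$
plaquettes. Fix a sufficiently large ball $B\subset\R^d$, depending on the sets
in {\bf R6} but not on $\beta$, and take
$K=\{\ga_i+z:\ i\le k,\ z\in\Z^d\cap aB\}$. This set has $O(a^d)$ elements, each
of weight $a^{-d}$. So the bound \eqref{tv} is $O(\alpha)=O(e^{-2d\beta})$. With
independent unit Poisson processes $\Pi_1,\dots,\Pi_k$ on $\R^d$, realize $\zeta$
as
\[
  \zeta_{\ga_i+z}=\Pi_i\bigl(a^{-1}(z+[0,1)^d)\bigr),
\]
and couple so that $\eta\cap K=\zeta$ with probability $1-O(e^{-2d\beta})$. On
that event $N^{j,\beta}(V)=\sum_i\Pi_i(V)$, unless some $\Pi_i$ has a point
within distance $c/a$ of $\partial V$, where $c$ depends only on the $\ga_i$. The
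probability of such a point tends to zero if $\partial V$ is null, and is
$O(1/a)$ if $V$ is a box. This proves {\bf R6}.

\section{Counting the neighbors of a contour}\label{count}

It remains to prove Lemma \ref{L1}. The two inequalities \eqref{sums} follow from
the cases $\beta'=\beta$ and $\beta'=\beta_M$ of
\begin{equation}\label{goal}
  \sum_{\theta\in K}v(\theta)\le\kappa\,\alpha(\beta'),\qquad
  v(\theta)=\|\theta\|\,e^{-\beta'|\theta|}.
\end{equation}
For $K=\G_x$ this is the definition of $\alpha(\beta')$, and a configuration has
at most one contour through $x$. So let $K=\Nb(\ga)$.

For a face $F$, let $\ga_F$ be the set of plaquettes of $\ga$ that contain $F$.
Then $|\ga_F|\in\{0,2,4\}$ and $\sum_F|\ga_F|=2\|\ga\|$. Hence $\ga$ has at most
$\|\ga\|$ faces. Each face belongs to at most one contour of a given
configuration, which proves the first assertion of the lemma.

For \eqref{goal}, consider
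\[
  Q(\theta)=\sum_F\Bigl(\frac{|\ga_F|\,|\theta_F|}4
  -\frac{|\ga_F\cap\theta_F|}2\Bigr).
\]
This is an integer, because $|\ga_F|$ and $|\theta_F|$ are even and
$\sum_F|\ga_F\cap\theta_F|=2(d-1)|\ga\cap\theta|$. Only faces common to $\ga$ and
$\theta$ contribute. At such a face
$|\ga_F||\theta_F|/4\ge\max(|\ga_F|,|\theta_F|)/2$. So each term is nonnegative,
and at a common face it can vanish only if $\ga_F=\theta_F$.

Suppose that $\theta$ is incompatible with $\ga$ and $Q(\theta)=0$. Then the two
contours share a plaquette, and any plaquette of either contour adjacent to a
shared plaquette is also shared. By connectedness, $\theta=\ga$. Therefore
$Q\ge1$ on $\Nb(\ga)$, and $Q\ge0$ everywhere.

Since each face lies in four plaquettes,
\[
  \sum_\theta v(\theta)\,|\theta_F|=4\,\alpha(\beta'),\qquad
  \sum_\theta v(\theta)\,|\ga_F\cap\theta_F|=|\ga_F|\,\alpha(\beta').
\]
It follows that
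\[
  \sum_{\theta\in\Nb(\ga)}v(\theta)\le\sum_\theta v(\theta)\,Q(\theta)
  =\alpha(\beta')\sum_F\frac{|\ga_F|}2=\alpha(\beta')\,\|\ga\| .
\]
This proves Lemma \ref{L1} and completes the proof of the theorem. \qed

\medskip\noindent{\bf Remark 1.}
It matters that $\ga$ is not counted among its own neighbors, as is also the case
in the condition of Friedrich et al.\ (2020). For $d=2$ a unit square is
incompatible with nine unit squares, itself included, while for large $\beta'$
the right side of \eqref{goal} allows for only eight.

\medskip\noindent{\bf Remark 2.}
Fern\'andez, Ferrari and Garcia (2001) replace $\alpha(\beta)$ by
$\sup_\ga|\ga|^{-1}\sum_\theta|\theta|e^{-\beta|\theta|}$, the sum running over
all $\theta$ incompatible with $\ga$, and define the threshold accordingly. With
that definition \eqref{goal} is immediate for $K=\Nb(\ga)$. It holds for $K=\G_x$
with $\kappa=2d(d-1)$, since every contour through $x$ is incompatible with the
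boundary of a cube that has $x$ as a side. Our proof thus covers that version
too, with prefactors depending on $d$.

\section*{References}
\begingroup
\parindent 0pt \parskip 4pt \small

Bernstein, S. (1927). Sur l'extension du th\'eor\`eme limite du calcul des
probabilit\'es aux sommes de quantit\'es d\'ependantes. \emph{Math. Ann.}
{\bf 97}, 1--59.

Bolthausen, E. (1982). On the central limit theorem for stationary mixing random
fields. \emph{Ann. Probab.} {\bf 10}, 1047--1050.

Chen, Z., Galanis, A., Goldberg, L.~A., Perkins, W., Stewart, J. and Vigoda, E.
(2019). Fast algorithms at low temperatures via Markov chains. arXiv:1901.06653.

Dobrushin, R.~L. (1970). Prescribing a system of random variables by conditional
distributions. \emph{Theory Probab. Appl.} {\bf 15}, 458--486.

Fern\'andez, R., Ferrari, P.~A. and Garcia, N.~L. (1998). Measures on contour,
polymer or animal models. A probabilistic approach. arXiv:math/9804031.

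Fern\'andez, R., Ferrari, P.~A. and Garcia, N.~L. (2001). Loss network
representation of Peierls contours. \emph{Ann. Probab.} {\bf 29}, 902--937.

Friedrich, T., G\"obel, A., Krejca, M.~S. and Pappik, M. (2020). Polymer dynamics
via cliques: new conditions for approximations. arXiv:2007.08293.

Garcia, N.~L. and Kurtz, T.~G. (2006). Spatial birth and death processes as
solutions of stochastic equations. arXiv:math/0605620.

Koteck\'y, R. and Preiss, D. (1986). Cluster expansion for abstract polymer
models. \emph{Comm. Math. Phys.} {\bf 103}, 491--498.

Liggett, T.~M. (1985). \emph{Interacting Particle Systems}. Springer, New York.

Peierls, R. (1936). On Ising's model of ferromagnetism. \emph{Proc. Cambridge
Philos. Soc.} {\bf 32}, 477--481.

\endgroup
\end{document}
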